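\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fosp}{\mathfrak{osp}}
\newcommand{\Rf}{\mathrm{Ref}}
\newcommand{\QRf}{\mathrm{QRef}}
\newcommand{\LRf}{\Lambda\mathrm{Ref}}
\newcommand{\bla}{\boldsymbol{\lambda}}
\newcommand{\tp}{^{\mathsf{T}}}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theointr}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}

\title{Infinitesimal Hecke algebras and minuscule weights}
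\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent {\bf Abstract.}
We give a short proof of Marin's structure theorem for the Lie algebra
generated by the reflections in the group algebra of a finite
pseudo-reflection group. The proof needs no induction on the rank, no
computer calculation and no earlier case of the theorem. It rests on the
fact that this Lie algebra contains, up to scalars, the spectral projectors
of the reflections.

\section{Introduction}

Let $W$ be a finite irreducible complex reflection group. We write $\cR$ for
the set of its reflections, which may have any order, and $\cS\subset\cR$
for the set of distinguished ones. Thus $\cS$ is stable under conjugation
and contains one generator of the fixer of each reflecting hyperplane. The
\emph{infinitesimal Hecke algebra} of $W$ is the Lie subalgebra $\cH$ of
$\C W$ generated by $\cR$.

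This Lie algebra is due to Marin, who used it to compute Zariski closures of
braid groups in representations of Hecke algebras. He found its simple
factors for the symmetric groups in \cite{M1}, for the 2-reflection groups
(all reflections of order 2) in \cite{M2}, and for the remaining groups in
\cite{M3}. Our purpose is to reprove the main theorem of \cite{M3}. As in
that paper, we suppose that $W$ contains a reflection of order greater
than 2. We also suppose that its rank is at least 2, since otherwise $\cH$
is abelian with basis $\cR$.

The statement involves three disjoint subsets $\QRf,\cE,\cF$ of $\Irr(W)$
and an equivalence relation $\approx$. Their definitions are recalled at the
start of \S 2.

\begin{theointr}[{\cite[Theorem 1]{M3}}]\label{thmain}
The Lie algebra $\cH$ is reductive, with a center of dimension $|\cR/W|$.
Choosing one representation in each $\approx$-class gives an isomorphism
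$$
\cH'\simeq
\Bigl(\bigoplus_{\rho\in\QRf/\approx}\fsl(V_\rho)\Bigr)\oplus
\Bigl(\bigoplus_{\rho\in\cE/\approx}\fsl(V_\rho)\Bigr)\oplus
\Bigl(\bigoplus_{\rho\in\cF/\approx}\fosp(V_\rho)\Bigr).
$$
\end{theointr}

In \cite{M3}, the infinite series is reduced by Clifford theory and rank
estimates to the 2-reflection case. That case is settled in \cite{M2} by an
induction based on branching rules. The exceptional groups are handled by
computer, from matrix models and induction tables.

We use none of these results. Since the nontrivial powers of a reflection
are reflections, $\C+\cH$ contains their spectral projectors. The
irreducible modules on which an element of a simple Lie algebra acts with
only two eigenvalues form a short list of minuscule modules, known from work
of Satake, Deligne and Serre \cite{Sa,De,Se}. Besides the natural modules of
the classical Lie algebras, the list contains only exterior powers and spin
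modules. We show that the exterior powers come from reflection
representations of $W$, and we rule out the spin modules by a trace
computation. The information needed on $W$ is the Shephard--Todd
classification, together with the shape of the presentations of \cite{BMR}.

The closest precedent for this method is the work of Freedman, Larsen and
Wang \cite{FLW}. They obtain the same list for compact groups generated by a
conjugacy class with two eigenvalues, and apply it to the Jones--Wenzl
representations. Our Lemma \ref{lemsimple} adapts their argument against
tensor decompositions. In a related direction, Larsen \cite{La} shows that a
simple group can meet its Lie algebra in an irreducible representation only
if this representation is minuscule. The steps specific to the present proof
are Lemmas \ref{lemext} and \ref{lemspin}.

The second theorem of \cite{M3} also has a short proof. For each conjugacy
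class $c\subset\cS$, whose elements have order $e_c$, take a polynomial
$P_c=\sum_{k=1}^{e_c-1}\lambda^c_kX^k$, with $P_c=X$ if $e_c=2$. Let
$\cH(\bla)$ be the Lie algebra generated by the $P_c(s)$, for
$s\in c\subset\cS$.

\begin{theointr}[{\cite[Theorem 2]{M3}}]\label{thgen}
The Lie algebra $\cH(\bla)$ is always reductive. For $\bla$ outside a finite
union of hyperplanes, its derived algebra is $\cH'$ and its center has
dimension $|\cS/W|$.
\end{theointr}

Section 2 contains the preliminaries. Theorem \ref{thmain} is proved in \S 3
and Theorem \ref{thgen} in \S 4.

\section{Infinitesimal Hecke algebras}

For $\rho\in\Irr(W)$, let $V_\rho$ be its space and $\rho_{\cH'}$ its
restriction to $\cH'=[\cH,\cH]$. The dual of $\rho_{\cH'}$ is
$y\mapsto-\rho(y)\tp$, whereas $\rho^*$ is the dual group representation.
The following definitions are those of \cite{M3}.

The set $\Rf$ consists of the $\rho\in\Irr(W)$ of dimension at least 2 that
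send each element of $\cS$ to a reflection or to 1. The sets $\QRf$ and
$\LRf$ consist of the irreducible representations of the form
$\eta\otimes\rho$ and $\eta\otimes\Lambda^k\rho$ respectively, where
$\rho\in\Rf$, $k\geq0$ and $\eta$ is a linear character. Both sets are stable
under duality and under twisting by linear characters. We write
$\Irr(W)\setminus\LRf=\cE\sqcup\cF$, where $\rho\in\cF$ when $\rho_{\cH'}$
is selfdual. In that case $\fosp(V_\rho)$ is the orthogonal or symplectic Lie
algebra of the $\cH'$-invariant bilinear form. Finally, $\approx$ is
generated by two kinds of moves, in which $\eta$ and $\chi$ are linear
characters.
\begin{itemize}
\item $\rho\approx\eta\otimes\rho$ if $\eta(s)=1$ for each $s\in\cS$ such
that $\rho(s)$ is not scalar.
\item $\rho\approx\chi\otimes\rho^*$ if, for each such $s$, the operator
$\rho(s)$ has exactly two eigenvalues and $\chi(s)$ is their product.
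\end{itemize}

For $s\in\cS$, the subalgebra $\C[s]$ of $\C W$ is spanned by 1 and by
reflections. Hence
\begin{equation}\label{eqkey}
\C[s]\subset\C+\cH .
\end{equation}

The next four propositions are essentially in \cite[\S 2]{M2} and
\cite[\S 2]{M3}. We prove them in full.

\begin{prop}\label{propred}
The Lie algebra $\cH$ is reductive, and the sums over the conjugacy classes
of reflections form a basis of its center. For $\rho\in\Irr(W)$, this center
acts by scalars and $\rho_{\cH'}$ is irreducible.
\end{prop}

\begin{proof}
Since $\cH$ generates the associative algebra $\C W$, it acts irreducibly on
each $V_\rho$, and its center $Z$ is central in $\C W$. The sum of the
$V_\rho$ is then a faithful semisimple module, so $\cH=Z\oplus\cH'$ is
reductive. The map $\pi(y)=|W|^{-1}\sum_w wyw^{-1}$ is the identity on $Z$
and kills commutators. So $Z=\pi(\cH)$, which is spanned by $\pi(\cR)$.
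\end{proof}

\begin{prop}\label{propgen}
Suppose that $\mathcal{U}\subset\cS$ generates $W$. Then every reflection is
conjugate to a power of an element of $\mathcal{U}$, and $\cH$ is generated
by the nontrivial powers of the elements of $\mathcal{U}$.
\end{prop}

\begin{proof}
By \cite[Theorem 3.1]{St}, for each conjugacy class in $\cS$ there is a
linear character that is nontrivial on this class and trivial on the others.
So $\mathcal{U}$ meets every class, which gives the first claim. Let
$\mathfrak{l}$ be the Lie algebra generated by the powers in question. Each
$s\in\mathcal{U}$ equals $\exp y$ for some $y\in\C[s]\subset\C+\mathfrak{l}$,
and conjugation by $s$ is $\exp(\ad y)$. Hence $\mathfrak{l}$ is stable under
conjugation by $W$, and so it contains $\cR$.
\end{proof}

Note that two representations of $\cH$ on the same space agree on $\cH'$ as
soon as they differ by a scalar at each element of $\cR$.

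\begin{prop}\label{propapprox}
For $\rho,\sigma\in\Irr(W)$, we have $\rho\approx\sigma$ if and only if
$\sigma_{\cH'}$ is isomorphic to $\rho_{\cH'}$ or to its dual.
\end{prop}

\begin{proof}
For a move of the first kind, $\sigma(t)-\rho(t)$ is scalar for all
$t\in\cR$. For a move of the second kind, $\sigma(t)+\rho(t)\tp$ is scalar,
because $(ab\,\rho(s)^{-1})^j+\rho(s)^j=a^j+b^j$ when $\rho(s)$ has
eigenvalues $a,b$. This proves one implication.

For the converse, use Proposition \ref{propred} to choose bases in which
either $\sigma(y)-\rho(y)$ is scalar for all $y\in\C+\cH$, or
$\sigma(y)+\rho(y)\tp$ is. Let $s\in\cS$. If $\rho(s)$ is scalar, so is
$\sigma(s)$. Otherwise let $\epsilon_1,\dots,\epsilon_k$, with $k\geq2$, be
the primitive idempotents of $\C[s]$ that $\rho$ does not kill. We apply
\eqref{eqkey} and the fact that two non-scalar projectors differing by a
scalar are equal.

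In the first case we get $\sigma(\epsilon_i)=\rho(\epsilon_i)$. These
projectors add up to 1, so $\sigma(s)=\rho(s)$. In the second case we get
$\sigma(\epsilon_i)=1-\rho(\epsilon_i)\tp$. Their sum $k-1$ must be a
projector, so $k=2$ and $\sigma(s)=ab\,\rho^*(s)$, where $a,b$ are the
eigenvalues of $\rho(s)$. Thus $\sigma$ is proportional on $\cS$ to $\rho$ or
to $\rho^*$, and the ratio is a linear character of the required kind.
\end{proof}

We write $\partial$ for the Lie algebra action of $\End(U)$ on $\Lambda^kU$.
If $u$ has rank at most 1, then $\Lambda^k(1+u)=1+\partial u$.

\begin{prop}\label{proplambda}
For $\rho\in\Rf$ and any linear character $\eta$, we have
$(\eta\otimes\Lambda^k\rho)_{\cH'}=\partial\circ(\eta\otimes\rho)_{\cH'}$.
\end{prop}

\begin{proof}
For $t\in\cR$, write $\rho(t)=1+u$ with $u$ of rank at most 1. The two
operators to be compared are $\eta(t)(1+\partial u)$ and
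$\eta(t)(k+\partial u)$, and they differ by a scalar.
\end{proof}

The last preliminary is the classification mentioned in the introduction
(see \cite[\S 1.3]{De} or \cite[\S 3]{Se}). We recall its short proof. Simple
roots $\alpha_i$, fundamental weights $\varpi_i$ and fundamental coweights
$\varpi_i^\vee$ are numbered as in \cite{Bo}.

\begin{lemma}\label{lemlist}
Let $\fa$ be a simple complex Lie algebra and $V$ an irreducible
$\fa$-module. Suppose that $x\in\fa$ acts on $V$ as the sum of a scalar and a
projector $p\neq0,1$. Then $V$ has highest weight $\varpi_j$ and $x$ is
conjugate to $\varpi_i^\vee$ by an inner automorphism, where the type of
$\fa$ and the pair $(i,j)$ appear in the following table.
$$
\begin{array}{|l|l|}
\hline
A_l,\ l\geq1 & i\in\{1,l\}\ \text{ or }\ j\in\{1,l\}\\
B_l,\ l\geq3 & (1,l)\\
C_l,\ l\geq2 & (l,1)\\
D_l,\ l\geq5 & (1,l-1),\ (1,l),\ (l-1,1),\ (l,1)\\
D_4 & i\neq j,\ \text{ both in }\{1,3,4\}\\
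\hline
\end{array}
$$
Outside type $A$, the rank of $p$ is $\frac12\dim V$. If $p$ has rank 1, then
the image of $\fa$ is $\fsl(V)$.
\end{lemma}

\begin{proof}
The element $x$ is nonzero and semisimple, and the eigenvalues of $\ad x$ lie
in $\{0,\pm1\}$. Conjugate $x$ into the dominant chamber. The highest root
takes the value 1 on $x$, so $x=\varpi_i^\vee$, where $\alpha_i$ has
coefficient 1 in the highest root. This excludes $G_2$, $F_4$ and $E_8$.

If $\omega$ is the highest weight of $V$, the extreme eigenvalues of $x$
differ by $\langle\omega-w_0\omega,x\rangle=1$. Each
$n_{ij}=\langle\varpi_j-w_0\varpi_j,\varpi_i^\vee\rangle$ is a positive
integer, so $\omega=\varpi_j$ with $n_{ij}=1$. The plates of \cite{Bo} give
these integers.
\begin{itemize}
\item In type $A_l$, $n_{ij}=\min(i,j,l+1-i,l+1-j)$.
\item In types $B_l$ and $D_l$, $n_{1j}$ is 1 for the spin weights and 2 for
the others.
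\item In type $C_l$, $n_{lj}=j$.
\item In type $D_l$ with $i\geq l-1$, $n_{ij}=j$ for $j\leq l-2$. For
$j\geq l-1$ we have $n_{ij}\geq2$, unless $l=4$ and $j\neq i$.
\item In types $E_6$ and $E_7$, $n_{ij}\geq2$.
\end{itemize}
This yields the table. Outside type $A$, the operator $x$ has trace 0 and
eigenvalues $\pm\frac12$, so $p$ has rank $\frac12\dim V\geq2$. In type $A_l$
with $1<j<l$, its rank is $\binom{l}{j-1}$ or $\binom{l}{j}$, which exceeds 1.
\end{proof}

\section{Proof of the structure theorem}

By the classification \cite{ShT}, either $W=G(de,e,r)$, or $W$ has rank 2, or
$W$ is one of $G_{25},G_{26},G_{32}$. The tables of \cite{BMR} give a
presentation of $W$ on a set $\Sigma\subset\cS$ in which \emph{no relation
involves more than three generators}. Moreover, one of the following holds.
\begin{enumerate}
\item[(a)] $|\Sigma|\leq3$.
\item[(b)] $W=G_{32}$, and $\Sigma$ consists of four reflections that satisfy
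the relations of the braid group on five strands.
\item[(c)] $W=G(de,e,r)$ with $r\geq3$. The set $\Sigma$ consists of the
transpositions $(i,i+1)$, at most one further non-diagonal reflection, which
acts on the first two coordinates, and at most one diagonal reflection.
\end{enumerate}
In cases (b) and (c), the elements of $\Sigma$ are all conjugate, with at
most one exception.

\subsection{Simple ideals}

\begin{lemma}\label{lemsimple}
If $\rho\in\Irr(W)$ and $\dim\rho>1$, then $\rho(\cH')$ is simple.
\end{lemma}

\begin{proof}
The Lie algebra $\rho(\cH')$ is semisimple and acts irreducibly. If it is not
simple, then $V_\rho=V_1\otimes V_2$ with $\dim V_i\geq2$, and
$$
\rho(\C+\cH)\subset L:=\End(V_1)\otimes1+1\otimes\End(V_2).
$$
For $s\in\Sigma$, write $\rho(s)=y_1\otimes1+1\otimes y_2$. By \eqref{eqkey}
we have $\rho(s)^2\in L$, hence $y_1\otimes y_2\in L$. So $y_1$ or $y_2$ is
scalar, and $\rho(s)$ acts on only one factor.

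Let $\Sigma_i\subset\Sigma$ be the set of generators that act on $V_i$ by a
non-scalar operator. Since $\rho$ is irreducible, $\Sigma_i$ acts irreducibly
on $V_i$, so $|\Sigma_i|\geq2$. Conjugation by $\rho(W)$ preserves both
summands of $L$, so no element of $\Sigma_1$ is conjugate to an element of
$\Sigma_2$. This is impossible in each of the cases (a), (b), (c).
\end{proof}

Thus, when $\dim\rho>1$, exactly one simple ideal $\fa$ of $\cH'$ acts
nontrivially on $V_\rho$. We say that $\rho$ \emph{belongs} to $\fa$. Since
$\bigoplus V_\rho$ is faithful, some $\rho$ belongs to each simple ideal.

Every $y\in\C+\cH$ has a component $y_\fa$ in $\fa$, and
$\rho(y)-\rho(y_\fa)$ is scalar for all $\rho$ belonging to $\fa$. Call
$x\in\fa$ \emph{special} if $x\neq0$ and $x=\epsilon_\fa$ for an idempotent
$\epsilon\in\C[s]$, with $s\in\cS$. Lemma \ref{lemlist} applies to every
special element of $\fa$ and to every $\rho$ belonging to $\fa$. Each
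spectral projector of a non-scalar $\rho(s)$ arises in this way, so special
elements exist.

\subsection{Exterior powers}

\begin{lemma}\label{lemext}
Suppose that $\rho$ belongs to $\fa=\fsl(U)$ and that $V_\rho=\Lambda^kU$,
with $2\leq k\leq\dim U-2$. Then $\rho\in\LRf$.
\end{lemma}

\begin{proof}
Let $s\in\Sigma$ with $\rho(s)$ non-scalar. By Lemma \ref{lemlist}, each
spectral projector of $\rho(s)$ is $\partial u$ or $1-\partial u$, for a rank
one projector $u$ of $U$. The projectors $u,u'$ attached to two spectral
projectors commute. If they were distinct, then $(\partial u,\partial u')$
would have all four joint eigenvalues in $\{0,1\}^2$, because
$2\leq k\leq\dim U-2$. The product of the two spectral projectors would then
be nonzero, which is absurd. So $u=u'$, and
$$
\rho(s)=a(1-\partial u)+b\,\partial u=a\,\Lambda^kg_s,
\qquad g_s=1+(b/a-1)u .
$$
If $\rho(s)$ is scalar, put $g_s=1$.

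Evaluate a defining relator of $W$ on the $g_s$. The result $g$ is a scalar,
because $\Lambda^kg$ is a scalar. But $g$ fixes pointwise the intersection of
at most three hyperplanes, and $\dim U\geq4$. Hence $g=1$.

So $s\mapsto g_s$ defines a representation $\rho_0$ of $W$, and
$\rho=\eta\otimes\Lambda^k\rho_0$ for a linear character $\eta$. A nontrivial
decomposition of $\rho_0$ would decompose $\Lambda^k\rho_0$, so $\rho_0$ is
irreducible. By the first claim of Proposition \ref{propgen}, it lies in
$\Rf$.
\end{proof}

\subsection{Spin modules}

\begin{lemma}\label{lemspin}
Suppose that $\fa=\fso(E)$ with $\dim E\geq7$, and that all special elements
of $\fa$ are conjugate to $\varpi_1^\vee$. Then no $\rho$ belonging to $\fa$
is a spin or half-spin module.
\end{lemma}

\begin{proof}
Assume that $\rho$ is such a module, so that $\dim\rho\geq8$. By Lemma
\ref{lemlist}, each $\rho(s)$ with $s\in\cS$ is scalar or has two eigenvalues
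of equal multiplicity. Hence the components in $\fa$ of all powers of $s$ are
multiples of $s_\fa$, and $s_\fa$ is zero or a multiple of a special element.
In particular, $s_\fa$ has rank 0 or 2 on $E$.

By Proposition \ref{propgen}, the $s_\fa$ with $s\in\Sigma$ generate
$\fso(E)$. The sum of their images is then a nonzero submodule of $E$, so it
equals $E$. As $\dim E\geq7$ and $\rho(s)$ determines $s_\fa$, we get:
\begin{equation}\label{eqfour}
\rho\text{ takes at least four distinct values on }\Sigma .
\end{equation}

\smallskip
\noindent\emph{Cases (a) and (b).}
Case (a) contradicts \eqref{eqfour}. In case (b), the four generators are
conjugate, so they satisfy a common quadratic relation on $V_\rho$. After
rescaling them, $V_\rho$ becomes a simple module over an Iwahori--Hecke
algebra of $\mathfrak{S}_5$. Every such module is a quotient of a Specht
module \cite{DJ}, and therefore has dimension at most 6. This is a
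contradiction.

\smallskip
\noindent\emph{Case (c): the infinite series.}
The diagonal matrices form an abelian subgroup of index $r!$, so
$8\leq\dim\rho\leq r!$ and $r\geq4$. Let $c$ be the conjugacy class of the
non-diagonal reflections. Each is an involution that exchanges two
coordinate lines, and we call this pair its \emph{support}. By
\eqref{eqfour}, $\rho$ is not scalar on $c$. So for $s\in c$ the operator
$\rho(s)$ has trace 0 and equals $\rho(s_\fa)$. By Schur's lemma the sum of
$c$ acts by 0, whence
\begin{equation}\label{eqsum}
\sum_{t\in c}\tr\rho(st)=0\qquad(s\in c).
\end{equation}
We shall show that this sum is in fact positive.

Identify $\fso(E)$ with $\Lambda^2E$ inside the even Clifford algebra, which
acts on $V_\rho$. Two bivectors $x,y$ satisfy $xy+yx\in\C+2\,x\wedge y$, as
one checks on an orthonormal basis. If $x$ and $y$ have rank 2, they are
decomposable. Then $x\wedge y$ is a product of four pairwise orthogonal
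vectors, so its square is scalar. Its trace on $V_\rho$ is 0, since
$\Lambda^4E$ has no nonzero invariant linear form. Therefore, for $s,t\in c$,
\begin{equation}\label{eqtwo}
\rho(st+ts)\text{ is scalar or has two eigenvalues of equal multiplicity.}
\end{equation}
We now split the sum \eqref{eqsum} according to the support of $t$.

\smallskip
(i) \emph{Equal supports.} The products $st$ run over a cyclic group,
conjugate to that of the matrices $\diag(\zeta,\zeta^{-1},1,\dots,1)$ with
$\zeta^{de}=1$. The sum of their traces is $de$ times the dimension of the
fixed space of this group, so it is nonnegative.

\smallskip
(ii) \emph{Disjoint supports.} A diagonal matrix normalizing $W$ conjugates
$s$ and $t$ to transpositions. So $s,t$ play the roles of $(12),(34)$ in a
subgroup $\mathfrak{S}_4$ of $W$ whose transpositions lie in $c$. In this
subgroup $st$ is the product of two of its conjugates, so $\rho(st)\neq-1$.
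As $st=ts$ is an involution, \eqref{eqtwo} gives $\tr\rho(st)\geq0$.

\smallskip
(iii) \emph{Supports with one common line.} Here $st$ has order 3, so the
eigenvalues of $\rho(st+ts)$ lie in $\{2,-1\}$. By \eqref{eqtwo}, we have
$\tr\rho(st)>0$ unless $\rho(st+ts)=-1$, that is, unless
$\rho(s+t+sts)=0$.

Suppose that this last equality holds for one pair $(s,t)$ of the present
kind. Since $r\geq4$, every such pair is conjugate to $((12),(23))$ by a
permutation and a diagonal matrix of determinant 1 in $W$. So the equality
holds for all of them. In any subgroup $\mathfrak{S}_4$ as in (ii), the
images $y_{ij}$ of the transpositions then satisfy $y_{ij}+y_{jk}+y_{ik}=0$.
Adding these relations for the triples $123$ and $124$, and subtracting those
for $134$ and $234$, gives $y_{12}=y_{34}$. Thus any two elements of $c$ with
disjoint supports have the same image. It follows that $\rho$ is constant on
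the non-diagonal elements of $\Sigma$ other than $(23)$, which contradicts
\eqref{eqfour}. Hence $\tr\rho(st)>0$.

\smallskip
Terms of kind (iii) do occur, so the sum \eqref{eqsum} is positive. This
contradiction proves the lemma.
\end{proof}

\subsection{Conclusion}

Reductivity and the center were settled in Proposition \ref{propred}. Put
$\mathcal{X}=\QRf\cup\cE\cup\cF$. The linear characters lie in
$\LRf\setminus\QRf$, so each member of $\mathcal{X}$ belongs to a simple
ideal. Fix a simple ideal $\fa$, and let $I$ be the set of representations
belonging to it. By Proposition \ref{propapprox}, $I$ is a union of
$\approx$-classes. It remains to show that $I\cap\mathcal{X}$ is exactly one
class, and that $\rho(\fa)$ is as stated for $\rho$ in this class. We use two
observations.
\begin{enumerate}
\item[(O1)] If $\rho\in I\cap\QRf$, then some $\rho(s)$ has a spectral
projector of rank 1. So $\rho(\fa)=\fsl(V_\rho)$ by Lemma \ref{lemlist}.
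\item[(O2)] If $I$ meets $\LRf$, then it meets $\QRf$, by Proposition
\ref{proplambda}.
\end{enumerate}

Suppose first that $\fa$ is not of type $A$. Lemmas \ref{lemlist} and
\ref{lemspin} exclude type $B_l$. They also show that, in types $C_l$ and
$D_l$ with the exception of $D_4$, all members of $I$ have highest weight
$\varpi_1$. In type $D_4$ too, all members of $I$ have the same highest
weight. Indeed, if two of $\varpi_1,\varpi_3,\varpi_4$ occurred, every
special element would correspond to the third node, and up to triality this
is forbidden by Lemma \ref{lemspin}. So in all these cases $I$ is a single
class, and its members are selfdual with $\rho(\fa)=\fosp(V_\rho)$. By (O1)
and (O2), $I$ does not meet $\LRf$. Hence $I\subset\cF$, as required.

Now let $\fa=\fsl(U)$. Let $J\subset I$ consist of the representations that
are isomorphic over $\fa$ to $U$ or $U^*$. By Lemma \ref{lemlist}, Lemma
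\ref{lemext} and (O1), the set $I\setminus J$ lies in $\LRf\setminus\QRf$, so
it does not meet $\mathcal{X}$. If $I$ meets $\QRf$, then so does $J$; thus
$J$ is a single class, contained in $\QRf$. Otherwise (O2) shows that $I$
does not meet $\LRf$, so $I=J$ is again a single class. It lies in $\cE$ if
$\dim U>2$, and in $\cF$ if $\dim U=2$, where
$\fsl_2=\mathfrak{sp}_2$. In every case $I\cap\mathcal{X}=J$ and the image of
$\fa$ is as stated. This proves Theorem \ref{thmain}. \qed

\begin{remark}
The isomorphism of Theorem \ref{thmain} is defined over any subfield of $\C$
over which the representations of $W$ are realizable, and bijectivity can be
tested after extending scalars. So the theorem holds over such fields too.
\end{remark}

\begin{remark}
The existence of a reflection of order greater than 2 served only to place
$W$ in one of the cases (a), (b), (c). The proof therefore also covers the
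symmetric groups, the other 2-reflection groups of the infinite series, and
the 2-reflection groups of rank at most 3. The nine exceptional 2-reflection
groups of higher rank are outside the scope of Theorem \ref{thmain}; for them
we refer to \cite{M2}.
\end{remark}

\section{Generic Hecke algebras}

We prove Theorem \ref{thgen}. In the regular representation, with its
standard Hermitian form, each $P_c(s)$ is a normal operator. Its adjoint is
therefore a polynomial in $P_c(s)$, and the orthogonal complement of an
$\cH(\bla)$-submodule is again a submodule. So $\cH(\bla)$ has a faithful
semisimple module and is reductive.

Now assume that, for each $c$, the differences $P_c(\zeta)-P_c(\zeta')$ are
pairwise distinct as $(\zeta,\zeta')$ runs over the ordered pairs of distinct
$e_c$-th roots of unity. In particular they are nonzero. This is automatic
for $e_c=2$. For $e_c>2$, the values $P_c(\zeta)$ are subject only to having
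sum 0, so the assumption excludes finitely many hyperplanes.

Let $s\in c$, and let $\epsilon_\zeta$ be the primitive idempotents of
$\C[s]$. On $\epsilon_\zeta\,\C W\epsilon_{\zeta'}$, the operators
$\ad P_c(s)$ and $\ad s^k$ act by the scalars $P_c(\zeta)-P_c(\zeta')$ and
$\zeta^k-\zeta'^k$. By interpolation, $\ad s^k$ is a polynomial in
$\ad P_c(s)$ without constant term. It follows that $\ad t$ preserves
$\cH(\bla)$ for all $t\in\cR$, so $\cH(\bla)$ is an ideal of $\cH$. The same
polynomial expression then shows that $\ad t$ maps $\cH$ into this ideal.
Thus $\cH/\cH(\bla)$ is abelian, and $\cH'\subset\cH(\bla)\subset\cH$.

Consequently $\cH(\bla)=\cH'\oplus\pi(\cH(\bla))$, with $\pi$ as in the proof
of Proposition \ref{propred}. The second summand is central, and it is
spanned by the $\pi(P_c(s))$, one for each class $c\subset\cS$. These
elements are nonzero and have disjoint supports in $W$, so the center has
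dimension $|\cS/W|$. \qed

\end{document}
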